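\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\bZ{\mathbf{Z}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Minimax Designs and Estimators for One-Sided Bipartite Experiments\\ on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a one-sided bipartite experiment, treatments are assigned and outcomes are measured on one side of a graph, and interference travels through the other side. For a linear exposure model with bounded interference, Brennan, Mirrokni and Pouget-Abadie identified the balanced clustering that minimizes the worst-case bias of the difference-in-means estimator. In this work, we drop the restrictions on the design and the estimator, and we account for variance as well as bias. For bounded outcomes and every weighted graph, we show that the minimax root mean squared error lies between $\rho/16$ and $14\rho$, where $\rho$ is the value of an explicit concave maximization problem. The upper bound is attained by a design with correlated logistic propensities, which can be computed in polynomial time. The lower bound holds for all designs and all estimators, linear or not. The same formula gives the smallest worst-case variance of an exactly unbiased procedure, up to constants. We also exhibit graphs on which the minimax error decays polynomially, although randomizing over a fixed clustering is inconsistent for every clustering and every estimator. We conclude by showing that the design can treat a prescribed number of units, and by bounding its error when the linear model is misspecified.
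\end{abstract}

\section{Introduction}\label{sec:intro}

When the outcome of one unit responds to the treatment of others, comparing treated and control units no longer measures the effect of treating everyone. Marketplaces are a standard source of such \emph{interference}: a buyer who receives a discount changes the stock available to the other customers of the same sellers. Brennan, Mirrokni and Pouget-Abadie \cite{BMP} formalized this situation as a \emph{one-sided bipartite experiment}. In their model, the outcome of each of $N$ experimental units is an affine function of its own treatment and of a weighted average of the treatments two hops away, with coefficients that vary freely between units.

Their main result \cite[Lemma 3.2]{BMP} concerns designs that randomize $K$ clusters of equal size and are analyzed by the difference in means. Among these, the worst-case bias is minimized by the clustering $\mathcal C$ with the smallest value of a cut objective $\mathcal H(\mathcal C)$. They leave the trade-off between bias and variance to future work. Their result also leaves open whether one should cluster at all, and how much a different estimator could gain.

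We answer these questions up to universal constants, on every graph. Suppose that outcomes are bounded by $B$ and interference coefficients by $\Gamma$. Let $r_i$ be the share of the exposure of unit $i$ that comes from other units, and let $p_{ij}$ be the fraction of that share due to unit $j$. Theorem \ref{thm:main} states that the smallest worst-case root mean squared error (RMSE), over all designs and all estimators, lies between $\rho/16$ and $14\rho$, where
\begin{align}\label{eq:intro}
\rho=\frac{B}{\sqrt N}+\sup_{q}\ \frac1N\sum_{i}\min\Big\{\Gamma r_i,\ B\Big(\sum_{j}\frac{p_{ij}^2}{q_j}\Big)^{-1/2}\Big\}
\end{align}
and $q$ ranges over positive probability vectors. There is no logarithmic gap and no condition on degrees or weights. The theorem also covers losses that penalize bias more heavily than variance, up to the limit of exact unbiasedness.

The gain over clustering can be large. On bounded-degree expanders, every balanced cluster design has worst-case bias of constant order under the difference in means, while our procedure is unbiased with RMSE $O(N^{-1/2})$. On other graphs, cluster designs fail even with the best possible estimator (Theorem \ref{thm:cluster}).

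\subsection{Related work}\label{sec:related}

Cluster randomization is the most widely studied response to interference \cite{UKBK,EKU,UY}. Viviano et al.\ \cite{Viviano} characterize the worst-case bias and variance of cluster designs asymptotically and choose a clustering that balances the two. Thiyageswaran et al.\ \cite{Thiyageswaran} go beyond clusters by optimizing the covariance matrix of the assignment. Like \cite{BMP}, both works fix an estimator that compares treated and control units. Delarue and Lobel \cite{DL} instead optimize over linear estimators with static weights.

A second line of work uses the outcome model to remove the bias. Building on \cite{PA19}, Harshaw et al.\ \cite{Harshaw} give an unbiased estimator for two-sided bipartite experiments under a linear exposure-response model. They bound its variance on sparse graphs and propose a heuristic cluster design for it. Cortez-Rodriguez, Eichhorn and Yu \cite{CEY} treat low-order polynomial outcomes under Bernoulli designs. The closest work on the design side is that of Borusyak, Hull and Munro \cite{BHM}, who optimize the design and the estimator jointly in a linear exposure model. Their designs, like ours, use Gaussian variables to correlate the treatments of units that enter the same exposures. They assume a common spillover coefficient and minimize an approximate variance among recentered instrumental variable estimators. We allow arbitrary heterogeneity, bound the exact finite-sample error, and compare against all estimators.

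Minimax theory over both designs and estimators has been developed by Kandiros, Harshaw and S\"avje \cite{KHS}, following \cite{KPDH}, and by Karwa and Airoldi \cite{KA}. The bounds of \cite{KHS} concern arbitrary neighborhood interference and do not match on all graphs; those authors conjecture that sharper analyses are computationally hard. To our knowledge, matching bounds on every graph have not previously been obtained for the linear exposure model.

Our proofs use several classical tools. The estimator's weights come from Gaussian integration by parts \cite{Nualart}, in the manner of the Malliavin weights of Fourni\'e et al.\ \cite{Fournie}. The lower bound compares two priors \cite[Chapter 2]{Tsybakov}, as is done for network experiments in \cite{KHS}, and it uses Krivine's device of writing a power series in an inner product as another inner product \cite{Krivine,AN}. To fix the number of treated units we use the pivotal method of Deville and Till\'e \cite{DT}.

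\section{Models and estimators}\label{sec:models}

We adopt the setting of \cite{BMP}. A known bipartite graph has weights $w_{is}\ge0$ between experimental units $i\in[N]$ and interference units $s\in[M]$, and has no isolated vertices. An assignment is a vector $\bZ\in\{-1,1\}^N$, with $Z_i=1$ denoting treatment. The estimand is the average total treatment effect $\tau=\frac1N\sum_i\big(Y_i(\one)-Y_i(-\one)\big)$. We write $\one_A$ for the indicator vector of a set $A$ and $\|\cdot\|$ for the Euclidean (or Frobenius) norm.

\subsection{The potential outcome model}

Outcomes follow the linear model
\begin{align}\label{eq:model}
Y_i(\bZ)=\alpha_i+\beta_iZ_i+\gamma_ie_i(\bZ),
\end{align}
where $e_i$ is the exposure defined below and the coefficients are unknown constants. Given $B_i\in(0,\infty)$ and $\Gamma_i\in[0,\infty]$, let $\Theta$ be the set of coefficients for which
\[
|Y_i(z)|\le B_i\quad\text{and}\quad|\gamma_i|\le\Gamma_i\qquad\text{for all }i\in[N],\ z\in\{-1,1\}^N.
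\]
The second condition is the bounded interference assumption of \cite{BMP}. The first sets the scale of the variance, which plays no role in their theorem. We speak of \emph{common bounds} when $B_i=B$ and $\Gamma_i=\Gamma$ for all $i$.

\subsection{The exposure model}

Each interference unit averages the treatments of its neighbors, and each experimental unit averages the results. This gives
\begin{align}\label{eq:exposure}
e_i(\bZ)=\sum_jC_{ij}Z_j,\qquad C_{ij}=\sum_{s}\frac{w_{is}}{\sum_{s'}w_{is'}}\,\frac{w_{js}}{\sum_{j'}w_{j's}}.
\end{align}
We separate a unit's contribution to its own exposure from that of the others. Let $r_i=\sum_{j\ne i}C_{ij}$ and $I=\{i:r_i>0\}$. For $i\in I$, let $p_i$ be the probability vector with $p_{ii}=0$ and $p_{ij}=C_{ij}/r_i$ for $j\neq i$. For $i\notin I$, let $p_i=0$. With $b_i=\beta_i+\gamma_iC_{ii}$ and $c_i=\gamma_ir_i$,
\begin{align}\label{eq:reparam}
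Y_i(\bZ)=\alpha_i+b_iZ_i+c_i\langle p_i,\bZ\rangle,\qquad\tau=\frac2N\sum_i(b_i+c_i).
\end{align}
Since $p_{ii}=0$, the bound on $Y_i$ is equivalent to $|\alpha_i|+|b_i|+|c_i|\le B_i$.

\subsection{Estimators}

A \emph{design} $\mathcal D$ consists of a random seed $\omega$ and an assignment $\bZ=\bZ(\omega)$. An \emph{estimator} $\widehat\tau$ is any measurable function of $\omega$ and the observed outcomes $Y_1(\bZ),\dots,Y_N(\bZ)$. Both may depend on the graph and the bounds. For $\lambda\in(0,1]$, define
\[
\mathcal L_\lambda(\mathcal D,\widehat\tau)=\sup_{\Theta}\Big((\E[\widehat\tau]-\tau)^2+\lambda^2\Var(\widehat\tau)\Big)^{1/2},
\qquad R_\lambda=\inf_{\mathcal D,\widehat\tau}\mathcal L_\lambda(\mathcal D,\widehat\tau),
\]
where the loss is infinite if $\widehat\tau$ is not square integrable. Thus $R_1$ is the minimax RMSE, and letting $\lambda\to0$ recovers the worst-case bias studied in \cite{BMP}. We write $\widehat\tau_{DIM}$ for the mean outcome of the treated units minus that of the control units.

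\section{Experimental design}\label{sec:design}

We seek a design and an estimator whose loss is within a constant factor of $R_\lambda$. The natural candidates are the following.

\begin{definition}[Cluster design]\label{def:cluster}
Let $\mathcal C$ be a fixed partition of $[N]$. A cluster design on $\mathcal C$ gives all units of a cluster the same assignment, in such a way that the assignments of the clusters have a common mean and pairwise nonpositive covariances. It is a balanced $K$-cluster design if there are $K$ clusters of equal size, of which a uniformly random set of $K_T\in\{1,\dots,K-1\}$ is treated.
\end{definition}

Treating the clusters independently with a common probability, as in \cite{Harshaw,Viviano}, also gives a cluster design. Designs that draw the partition itself at random \cite{UY} are outside this definition.

\subsection{Cluster designs do not attain the minimax error}\label{sec:existing}

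\textbf{Clustering with the difference in means.} Let $\mathcal C(i)$ be the cluster containing $i$, and let $\mathcal H(\mathcal C)=\sum_i\sum_{j\notin\mathcal C(i)}C_{ij}$. For a balanced $K$-cluster design, \cite[Lemma 3.2]{BMP} states that
\[
\tau-\E[\widehat\tau_{DIM}]=\frac2N\,\frac K{K-1}\sum_i\gamma_i\sum_{j\notin\mathcal C(i)}C_{ij}.
\]
With common bounds and $\Gamma\le B$, such a design satisfies
\begin{align}\label{eq:dim}
\mathcal L_1(\mathcal D,\widehat\tau_{DIM})\ge\max\Big\{\frac{2\Gamma\,\mathcal H(\mathcal C)}N,\ \frac{2B}{\sqrt K}\Big\}.
\end{align}
For the first term, take $Y_i=\Gamma e_i$. For the second, take $Y_i=\pm B$ with an independent uniform sign for each cluster. Then $\tau=0$, and the mean squared error averaged over the signs is $B^2/K_T+B^2/(K-K_T)\ge4B^2/K$. The procedure can therefore be accurate only if the graph splits into many clusters along a small cut.

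\textbf{Clustering with an arbitrary estimator.} One might hope to keep the clusters and repair the bias in the analysis. The next example shows that this is not always possible. Let $m$ be prime, and choose $D=\lceil\sqrt m\,\rceil$ directions in the plane $\mathbb F_m^2$. The experimental units are the $N=m^2$ points, the interference units are the $Dm$ lines in the chosen directions, and $w_{is}=\one\{i\in s\}$. We call this the \emph{affine graph}.

\begin{theorem}\label{thm:cluster}
On the affine graph with common bounds $\Gamma=B$, every cluster design $\mathcal D$, on any partition, and every estimator $\widehat\tau$ satisfy $\mathcal L_1(\mathcal D,\widehat\tau)\ge B/182$. On the same graph, $R_1\le34\,BN^{-1/8}$.
\end{theorem}

\subsection{The minimax objective $\rho$}\label{sec:rho}

For a probability vector $q$ on $[N]$ with positive entries, and for $i\in I$, let $x_i(q)=\big(\sum_jp_{ij}^2/q_j\big)^{-1/2}$. Define
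\begin{align}\label{eq:rho}
\rho_\lambda=\frac\lambda N\Big(\sum_{i\in[N]}B_i^2\Big)^{1/2}+\sup_q\ \frac1N\sum_{i\in I}\min\{\Gamma_ir_i,\ \lambda B_ix_i(q)\}.
\end{align}
The function being maximized is concave in $q$ (Lemma \ref{lem:x}). We write $\rho=\rho_1$, which agrees with \eqref{eq:intro} under common bounds.

\begin{theorem}\label{thm:main}
For every weighted bipartite graph, all bounds $B_i\in(0,\infty)$ and $\Gamma_i\in[0,\infty]$, and every $\lambda\in(0,1]$,
\[
\frac{\rho_\lambda}{16}\ \le\ R_\lambda\ \le\ 14\,\rho_\lambda.
\]
The upper bound is attained by a design that treats each unit with probability $1/2$ and an estimator that is linear in the outcomes. Both can be computed in polynomial time.
\end{theorem}

In particular, the minimax bias over all procedures is zero on every graph. The theorem also determines the variance that must be accepted to reach zero bias.

\begin{corollary}\label{cor:unbiased}
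Suppose that $\Gamma_i>0$ for all $i$, and let $\rho^\infty$ be the value of $\rho$ when every $\Gamma_i$ is replaced by $\infty$. Among all designs and estimators that are unbiased on $\Theta$, the infimum of the worst-case standard deviation lies between $\rho^\infty/16$ and $14\rho^\infty$.
\end{corollary}

\textbf{A graphical interpretation of $\rho$.} The objective is a relaxation of balanced partitioning, for all $K$ at once. With common bounds and finite $\Gamma$, every partition $\mathcal C$ into $K$ equal clusters satisfies
\begin{align}\label{eq:relax}
\rho\le\frac B{\sqrt N}+\frac{\Gamma\,\mathcal H(\mathcal C)}N+\frac B{\sqrt K}.
\end{align}
To see this, put $t_i=\sum_{j\in\mathcal C(i)}p_{ij}$ and bound the $i$th minimum in \eqref{eq:rho} by $(1-t_i)\Gamma r_i+t_iBx_i(q)$. The first terms sum to $\Gamma\mathcal H(\mathcal C)$. By Cauchy--Schwarz, $t_ix_i(q)\le(\sum_{j\in\mathcal C(i)}q_j)^{1/2}$, and these square roots sum to at most $N/\sqrt K$. Section \ref{sec:examples} shows that $\rho$ can be small even when no good partition exists.

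\textbf{A statistical interpretation of $\rho$.} To learn about the spillover on unit $i$, the design must move the treatments of its neighbors together. A single treatment $Z_j$ can only be strongly correlated with a few independent sources of randomness, so the units that depend on $j$ compete for it. The vector $q$ gives the dual prices in this competition. At these prices, estimating the spillover on $i$ contributes about $B_ix_i(q)/N$ to the standard deviation, and ignoring it contributes about $\Gamma_ir_i/N$ to the bias. The minimum in \eqref{eq:rho} selects the cheaper option for each unit.

\subsection{The logistic design}\label{sec:logistic}

By \eqref{eq:reparam}, $\tau$ is a sum of at most $2N$ terms, which we call \emph{effects} and index by $k\in\mathcal K$. Effect $k$ belongs to a unit $i(k)$, and has a probability vector $\pi_k$, a coefficient $\theta_k$, and a known bound $L_k\ge|\theta_k|$:
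\begin{itemize}
\item the \emph{direct effect} of $i\in[N]$ has $\pi_k=\one_{\{i\}}$, $\theta_k=b_i$ and $L_k=\infty$;
\item the \emph{spillover effect} of $i\in I$ has $\pi_k=p_i$, $\theta_k=c_i$ and $L_k=\Gamma_ir_i$.
\end{itemize}
The design gives each effect its own Gaussian variable, which shifts the treatment probabilities on the support of $\pi_k$.

\begin{definition}[Plan]\label{def:plan}
A plan is a pair $(t,U)$, with $t\in[0,1]^{\mathcal K}$ and $U\in[0,\infty)^{\mathcal K\times N}$, such that
\begin{enumerate}
\item $\sum_kU_{kj}^2\le1$ for every $j$, and $U_{kj}=0$ whenever $\pi_{kj}=0$;
\item $t_k=1$ whenever $L_k=\infty$, and $n_k:=\sum_j\pi_{kj}U_{kj}>0$ whenever $t_k>0$.
\end{enumerate}
Let $\sigma_k=t_k/n_k$ if $t_k>0$, and $\sigma_k=0$ otherwise. With the convention $0\cdot\infty=0$, the two costs of the plan are
\[
\Lambda=\sum_k(1-t_k)L_k,\qquad V=\Big(\sum_kB_{i(k)}^2\sigma_k^2\Big)^{1/2}.
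\]
\end{definition}

\begin{definition}[Logistic design and estimator]\label{def:logistic}
Fix a plan and let $\phi(x)=\tanh(x/2)$. Draw independent standard normal variables $g=(g_k)_{k\in\mathcal K}$ and set $X_j=\sum_kU_{kj}g_k$. Given $g$, assign the units independently with $\P(Z_j=1\mid g)=1/(1+e^{-X_j})$, so that $\E[Z_j\mid g]=\phi(X_j)$. Report
\[
\widehat\tau=\frac2N\sum_kW_kY_{i(k)},
\]
where $W_k=0$ if $t_k=0$, and otherwise
\[
W_k=\frac{t_k}{S_k}\Big(g_k+\frac1{S_k}\sum_j\pi_{kj}U_{kj}^2\phi''(X_j)\Big),\qquad S_k=\sum_j\pi_{kj}U_{kj}\phi'(X_j).
\]
\end{definition}

Here $S_k$ is the derivative of $\E[\langle\pi_k,\bZ\rangle\mid g]$ with respect to $g_k$. We divide by its realized value and not by its mean. The $S_k$ can be strongly correlated, and this normalization prevents their common fluctuations from entering the error.

\begin{lemma}\label{lem:upper}
For every plan and all coefficients in $\Theta$, the logistic design and estimator satisfy
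\[
\E[\widehat\tau]=\frac2N\sum_kt_k\theta_k,\qquad|\E[\widehat\tau]-\tau|\le\frac{2\Lambda}N,\qquad\sqrt{\Var(\widehat\tau)}\le\frac{13.4\,V}N.
\]
\end{lemma}

\begin{lemma}\label{lem:plan}
There is a plan with $\Lambda+\lambda V\le1.03\,N\rho_\lambda$. A plan with $\Lambda+\lambda V\le1.04\,N\rho_\lambda$ can be found in polynomial time by second-order cone programming.
\end{lemma}

We call a plan \emph{near-optimal} if it meets the second bound. These two lemmas give the upper bound in Theorem \ref{thm:main}.

For the lower bound, we must hide a treatment effect behind unknown intercepts. Gaussian intercepts would do this, but scaling $N$ of them into a bounded range loses a factor of $\sqrt{\log N}$. We avoid the loss through the identity
\begin{align}\label{eq:phase}
\sin u\pm h\cos u=\sqrt{1+h^2}\,\sin(u\pm\arctan h).
\end{align}
If $h$ is linear in the assignment, the left side is a bounded outcome of the form \eqref{eq:model}, and the sign controls its treatment effect. On the right side the sign only shifts the phase $u$, which need not be bounded and can be taken Gaussian. Complete proofs are in Appendix \ref{app:proofs}.

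\section{Robustness}\label{sec:robust}

Balanced cluster designs have two practical advantages: they treat a fixed number of units, and their guarantees extend beyond the linear model. We now examine the logistic design in both respects. In this section the bounds are common and the plan is near-optimal for $\lambda=1$.

\subsection{A fixed number of treated units}

\begin{theorem}\label{thm:fixed}
Let $1\le N_T\le N-1$ be an integer and let $\kappa=\min\{N_T,N-N_T\}/N$. There is a polynomial-time modification of the logistic design that always treats exactly $N_T$ units, treats each unit with probability $N_T/N$, and satisfies $\mathcal L_1(\mathcal D,\widehat\tau/\kappa)\le27\rho/\kappa$.
\end{theorem}

The lower bound of Theorem \ref{thm:main} applies to these designs too. The minimax RMSE therefore remains of order $\rho$ for any treated fraction bounded away from $0$ and $1$. We do not determine the optimal dependence on $\kappa$ as $\kappa\to0$.

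\subsection{Lipschitz departures from linearity}

For a function $f$ on $\{-1,1\}^N$, let $\Delta_jf(z)$ be half the change in $f$ when $z_j$ is switched from $-1$ to $1$.

\begin{theorem}\label{thm:lipschitz}
Suppose that the true outcomes are $Y_i+f_i$, where $(Y_i)$ has coefficients in $\Theta$, $|f_i|\le\eta$, and $|\Delta_jf_i|\le\eta C_{ij}$ for all $j\ne i$. Then the logistic design and estimator have RMSE at most
\[
14\,(1+\eta/B)\,\rho+8\eta
\]
for the average total treatment effect of the true outcomes.
\end{theorem}

The hypothesis holds if $f_i=h_i(Z_i,e_i)$, where $h_i$ is $\eta$-Lipschitz in the exposure and $h_i(\cdot,0)=0$. It also holds, with $\eta=\varepsilon\Gamma$, if the true exposure weights differ from $C_{ij}$ by at most $\varepsilon C_{ij}$. The coefficient of the additive term $\eta$ does not grow with the degrees, although the weights $W_k$ do. This is only an upper bound. When the response is far from linear and the graph clusters well, the bias bound of \cite[Lemma 4.1]{BMP} for cluster designs can be much smaller.

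\section{Examples}\label{sec:examples}

We now evaluate $\rho$ on several graphs, with common bounds throughout.

\subsection{Regular graphs}

\begin{corollary}\label{cor:regular}
Suppose that $C$ is symmetric, and that $r_i=r>0$ and $\sum_jp_{ij}^2=1/d$ for all $i$. Then
\[
\rho=\frac B{\sqrt N}+\min\Big\{\Gamma r,\ B\sqrt{d/N}\Big\}.
\]
\end{corollary}

The parameter $d$ is the effective number of two-hop neighbors. On these graphs the minimax rate does not depend on how well the graph can be clustered.

Table \ref{tab:rates} compares this rate with that of \cite{BMP}. In the first two rows, the experimental units are the vertices of an ordinary graph, the interference units are its edges, and the weights are incidences. On a cycle, a partition into $K\geq2$ clusters cuts at least $K$ edges, so $\mathcal H(\mathcal C)\ge K/2$ and \eqref{eq:dim} is at least $BN^{-1/3}$. On a $3$-regular graph with edge expansion $h$, every balanced partition has $\mathcal H(\mathcal C)\ge hN/6$, so \eqref{eq:dim} is at least $hB/3$.

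\begin{table}[ht]
\centering
\caption{Worst-case RMSE with $\Gamma=B=1$.}\label{tab:rates}
\medskip
\begin{tabular}{lccl}
\toprule
Graph & $d$ & Order of $R_1$ & Best balanced cluster design\\
\midrule
Cycle & $2$ & $N^{-1/2}$ & $\Omega(N^{-1/3})$ with $\widehat\tau_{DIM}$\\
$3$-regular expander & $3$ & $N^{-1/2}$ & $\Omega(1)$ with $\widehat\tau_{DIM}$\\
Affine graph & $D(m-1)$ & $N^{-1/8}$ & $\Omega(1)$ with any estimator\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Graphs with dominant units}

On irregular graphs the maximization over $q$ matters. Take $K$ disjoint stars with $N/K\ge2$ vertices each, again with the edges as interference units. The uniform $q$ contributes only $O(B/\sqrt N)$ to \eqref{eq:rho}. However, a leaf $i$ with center $j$ has $r_i=1/2$ and $x_i(q)=\sqrt{q_j}$. Letting $q$ approach the uniform distribution on the centers gives at least $\frac12\min\{\Gamma/2,B/\sqrt K\}$. The supremum is also at most $\Gamma/2$, and by \eqref{eq:relax} it is at most $B/\sqrt K$. Hence $R_1$ is of order $B/\sqrt N+\min\{\Gamma,B/\sqrt K\}$. When interference is strong, the effective sample size is the number of dominant units.

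\appendix

\section{Other exposure models}\label{app:other}

The proof of Theorem \ref{thm:main} uses no property of $C$ other than the nonnegativity of its entries. The theorem and Corollary \ref{cor:unbiased} therefore hold as stated for the unnormalized doses and exposures of \cite[Appendix A]{BMP}, and for linear exposures on any directed network with nonnegative weights. Unit-specific bounds $B_i$ are useful in these models, where outcomes may scale with the degree.

\section{Proofs}\label{app:proofs}

We first establish three general lemmas, and then prove the results of the main text.

\subsection{Useful lemmas}

The first lemma records the properties of the function $x_i$. The second is the basis of all our upper bounds on the minimax error, and the third of all our lower bounds.

\begin{lemma}[A variational formula]\label{lem:x}
Let $\pi$ be a probability vector and let $x(q)=(\sum_j\pi_j^2/q_j)^{-1/2}$ for $q\in(0,\infty)^N$. Then
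\[
x(q)^2=\min\Big\{\sum_jq_ju_j^2:\ \langle\pi,u\rangle=1\Big\}.
\]
In particular $x$ is concave, and $x(q)\le1$ when $q$ is a probability vector.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\langle\pi,u\rangle^2\le x(q)^{-2}\sum_jq_ju_j^2$, with equality for $u_j\propto\pi_j/q_j$. So $x^2$ is a minimum of linear functions of $q$, and both it and its square root are concave. The last claim follows by taking $u=\one$.
\end{proof}

For the next lemma, fix a plan. Write $\partial_k$ and $\nabla$ for derivatives with respect to $g$. Let $a_k=t_k/S_k$ if $t_k>0$ and $a_k=0$ otherwise, so that $W_k=g_ka_k-\partial_ka_k$.

\begin{lemma}[Integration by parts]\label{lem:gauss}
We have $\E[a_k^2]\le8.5\,\sigma_k^2$. Moreover, let $F_k(g)$, $k\in\mathcal K$, take values in a common finite-dimensional Euclidean space and have bounded derivatives of every order. If $\|F_k\|\le\mu_k$ and $\|\nabla F_k\|\le\nu_k$ everywhere, then
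\[
\sum_kW_kF_k=\sum_ka_k\,\partial_kF_k+\mathcal E,\qquad\E[\mathcal E]=0,\qquad\E\|\mathcal E\|^2\le8.5\sum_k\sigma_k^2\big(\mu_k^2+(\mu_k+\nu_k)^2\big).
\]
\end{lemma}

\begin{proof}
We have $\phi'(x)=1/(1+\cosh x)\le1/2$ and $\phi''=-\phi\phi'$, so $|\phi''|\le\phi'$. The first condition on a plan gives $\|\nabla X_j\|^2=\Var(X_j)\le1$.

Let $t_k>0$. The ratio $S_k/n_k$ is a convex combination of the $\phi'(X_j)$ with deterministic weights. Jensen's inequality for $y\mapsto y^{-2}$ gives
\[
\E[a_k^2]\le\sigma_k^2\max_j\E\big[(1+\cosh X_j)^2\big]\le\sigma_k^2\Big(\frac32+2e^{1/2}+\frac{e^2}2\Big)\le8.5\,\sigma_k^2.
\]
Also $\|\nabla S_k\|\le\sum_j\pi_{kj}U_{kj}|\phi''(X_j)|\le S_k$, and hence $\|\nabla a_k\|\le a_k$.

For a vector field $u=(u_k)$ on $\R^{\mathcal K}$, let $\delta(u)=\sum_k(g_ku_k-\partial_ku_k)$. Gaussian integration by parts states that $\E[f\,\delta(u)]=\E\sum_ku_k\partial_kf$. It applies to all the functions below, since they and their derivatives grow at most exponentially in $\|g\|$. Taking $f=1$ gives $\E[\delta(u)]=0$. Taking $f=\delta(u)$, using $\partial_k\delta(u)=u_k+\delta(\partial_ku)$, and integrating by parts again gives
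\[
\E[\delta(u)^2]=\E\sum_ku_k^2+\E\sum_{k,l}\partial_lu_k\,\partial_ku_l\le\sum_k\E\big[u_k^2+\|\nabla u_k\|^2\big].
\]
Summing over coordinates extends the inequality to vector-valued $u_k$.

Now take $u_k=a_kF_k$ and $\mathcal E=\delta(u)$. The product rule gives $\mathcal E=\sum_k(W_kF_k-a_k\partial_kF_k)$. Finally, $\|u_k\|\le a_k\mu_k$ and $\|\nabla u_k\|\le a_k(\mu_k+\nu_k)$, which yields the stated bound.
\end{proof}

\begin{lemma}[Hiding an effect in a phase]\label{lem:lower}
Fix a design $\mathcal D$ and $\lambda\in(0,1]$. For each $i$, let $H_i(z)=\beta_i^0z_i+\gamma_i^0e_i(z)$ satisfy $|\gamma_i^0|\le\Gamma_i$, $H_i(\one)\ge0$, and $|H_i(z)|\le B_i$ for all $z\in\{-1,1\}^N$. Suppose that there are vectors $v_i$ and $y_z$ of norm at most one such that
\[
H_i(z)=\lambda B_i\langle v_i,y_z\rangle\qquad\text{for all $i$ and all $z$ in the support of $\bZ$.}
\]
Then every estimator satisfies $\mathcal L_\lambda(\mathcal D,\widehat\tau)\ge\frac1{8N}\sum_iH_i(\one)$.
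\end{lemma}

\begin{proof}
Write $\mathcal L=\mathcal L_\lambda(\mathcal D,\widehat\tau)$, which we may assume is finite, and let $h_i=H_i/(4B_i)$.

\emph{Step 1: writing $\arctan h_i(z)$ as an inner product.} Let $\zeta_\ell=(\lambda/4)^{2\ell+1}/(2\ell+1)$ for $\ell\ge0$, and let
\[
\zeta=\sum_\ell\zeta_\ell\le\lambda\artanh(1/4)\le0.256\,\lambda.
\]
Following Krivine, define
\[
v_i'=\zeta^{-1/2}\bigoplus_{\ell\ge0}(-1)^\ell\sqrt{\zeta_\ell}\;v_i^{\otimes(2\ell+1)},\qquad y_z'=\zeta^{1/2}\bigoplus_{\ell\ge0}\sqrt{\zeta_\ell}\;y_z^{\otimes(2\ell+1)}.
\]
Then $\|v_i'\|\le1$ and $\|y_z'\|\le\zeta$. The power series of the arctangent gives $\langle v_i',y_z'\rangle=\arctan h_i(z)$ on the support of $\bZ$. These finitely many vectors span a finite-dimensional space. Let $\xi$ be a standard Gaussian vector in that space, independent of the seed $\omega$, and put $u_i=\langle v_i',\xi\rangle$.

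\emph{Step 2: two priors.} For each sign, define random potential outcomes
\[
Y_i^\pm(z)=\frac{4B_i\sin u_i\pm H_i(z)\cos u_i}{\sqrt{17}}.
\]
They have the form \eqref{eq:model}, their interference coefficients are at most $\Gamma_i$ in absolute value, and $|Y_i^\pm(z)|\le B_i$ by Cauchy--Schwarz. So their coefficients lie in $\Theta$ for every $\xi$. Their treatment effects are $\pm\tau(\xi)$, where $\tau(\xi)=\frac2{N\sqrt{17}}\sum_iH_i(\one)\cos u_i$. Let $T=\frac2{N\sqrt{17}}\sum_iH_i(\one)$. Then $|\tau(\xi)|\le T$, and $\E[\tau(\xi)]\ge e^{-1/2}T$ because $\E[\cos u_i]=e^{-\|v_i'\|^2/2}$.

Let $\widehat\tau^\pm$ be the estimator applied to $Y^\pm(\bZ)$. Given $\xi$, its bias is at most $\mathcal L$ in absolute value. Since $\lambda\le1$, its RMSE is at most $\mathcal L/\lambda$. Therefore
\begin{align}\label{eq:two}
\tfrac12\E[\widehat\tau^+-\widehat\tau^-]\ge0.606\,T-\mathcal L,\qquad\E\big[(\widehat\tau^\pm)^2\big]^{1/2}\le T+\mathcal L/\lambda.
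\end{align}

\emph{Step 3: the data barely distinguish the priors.} By \eqref{eq:phase} and Step 1,
\[
Y_i^\pm(\bZ)=\frac{4B_i}{\sqrt{17}}\sqrt{1+h_i(\bZ)^2}\;\sin\langle v_i',\,\xi\pm y_{\bZ}'\rangle.
\]
Hence there is a single function $f$ with $\widehat\tau^\pm=f(\omega,\xi\pm y_{\bZ}')$. Let $P_\pm$ be the law of $(\omega,\xi\pm y_{\bZ}')$ and let $P=(P_++P_-)/2$. Comparing Gaussian densities gives $dP_\pm/dP=1\pm\chi$, where $\chi(\omega,x)=\tanh\langle x,y'_{\bZ(\omega)}\rangle$. In particular $\E_P[\chi]=0$, so
\[
\E_P[\chi^2]=\E_{P_+}[\chi]=\E\tanh\big(\langle\xi,y_{\bZ}'\rangle+\|y_{\bZ}'\|^2\big)\le\zeta^2.
\]
The last step holds because $\tanh$ is odd and $1$-Lipschitz. By Cauchy--Schwarz and \eqref{eq:two},
\[
0.606\,T-\mathcal L\le\tfrac12\E[\widehat\tau^+-\widehat\tau^-]=\E_P[f\chi]\le\zeta\,(T+\mathcal L/\lambda)\le0.256\,(T+\mathcal L).
\]
Thus $\mathcal L\ge(0.35/1.256)\,T$. The claim follows since $\frac{0.35}{1.256}\cdot\frac2{\sqrt{17}}>\frac18$.
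\end{proof}

\subsection{Proof of Lemma \ref{lem:upper} (bias and variance of the logistic design)}

Let $J_i=b_i\one_{\{i\}}+c_ip_i$, so that $Y_i=\alpha_i+\langle J_i,\bZ\rangle$ and $|\alpha_i|+\sum_j|J_{ij}|\le B_i$. Let $Q=\sum_kW_kY_{i(k)}$, so that $\widehat\tau=2Q/N$.

The conditional mean $\bar Y_i=\E[Y_i\mid g]=\alpha_i+\sum_jJ_{ij}\phi(X_j)$ satisfies $|\bar Y_i|\le B_i$ and $\|\nabla\bar Y_i\|\le B_i/2$. The two effects of a unit have disjoint supports, so $J_{i(k)j}=\theta_k\pi_{kj}$ on the support of $\pi_k$. Row $k$ of $U$ vanishes off this support. Hence
\begin{align}\label{eq:derivative}
\partial_k\bar Y_{i(k)}=\sum_jJ_{i(k)j}U_{kj}\phi'(X_j)=\theta_kS_k,
\end{align}
and $a_k\partial_k\bar Y_{i(k)}=t_k\theta_k$ is not random. Lemma \ref{lem:gauss} with $F_k=\bar Y_{i(k)}$ now gives
\[
\E[Q]=\sum_kt_k\theta_k,\qquad\Var(\E[Q\mid g])\le8.5\,(1+9/4)\,V^2=27.625\,V^2.
\]
The bias bound follows from $\tau=\frac2N\sum_k\theta_k$ and $|\theta_k|\le L_k$.

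Given $g$, the $Z_j$ are independent with variances at most one, so $\Var(Q\mid g)\le\|\sum_kW_kJ_{i(k)}\|^2$. Lemma \ref{lem:gauss} with the constant vectors $F_k=J_{i(k)}$ gives
\begin{align}\label{eq:rounding}
\E\Big\|\sum_kW_kJ_{i(k)}\Big\|^2\le17\,V^2.
\end{align}
Altogether $\Var(Q)\le44.625\,V^2$, and $2\sqrt{44.625}<13.4$.\qed

\subsection{Proof of Lemma \ref{lem:plan} (constructing a near-optimal plan)}

\emph{Existence.} For an effect $k$, write $x_k(q)=(\sum_j\pi_{kj}^2/q_j)^{-1/2}$. This equals $\sqrt{q_i}$ for the direct effect of $i$, and $x_i(q)$ for its spillover effect. Let $\varepsilon=1/20$ and consider
\[
G(t,q)=\sum_k(1-t_k)L_k+\lambda\sum_kt_kB_{i(k)}x_k(q).
\]
Here $t$ ranges over $[0,1]^{\mathcal K}$ with $t_k=1$ whenever $L_k=\infty$, and $q$ ranges over probability vectors with all $q_j\ge\varepsilon/N$. Both sets are compact and convex. The function $G$ is continuous, affine in $t$, and concave in $q$ by Lemma \ref{lem:x}. By the minimax theorem \cite{Sion}, there is a pair $(t,q)$ such that $t$ minimizes $G(\cdot,q)$ and $q$ maximizes $G(t,\cdot)$.

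Fix this pair, and write $x_k=x_k(q)$ and $F=\sum_kt_kB_{i(k)}x_k>0$. The optimality of $t$, together with $\sum_iB_i\sqrt{q_i}\le(\sum_iB_i^2)^{1/2}$, gives
\begin{align}\label{eq:saddle}
\Lambda+\lambda F=\sum_k\min\{L_k,\ \lambda B_{i(k)}x_k\}\le N\rho_\lambda.
\end{align}
Next, $\partial G/\partial q_j=\lambda f_j/2$, where
\[
f_j=\sum_kt_kB_{i(k)}x_k^3\,\frac{\pi_{kj}^2}{q_j^2}\ge0,\qquad\sum_jq_jf_j=F.
\]
By the optimality of $q$, the derivative of $G$ toward the feasible point $(1-\varepsilon)\one_{\{j\}}+\varepsilon\one/N$ is nonpositive. This gives $(1-\varepsilon)f_j\le F$ for every $j$. Define
\[
U_{kj}=\Big(\frac{(1-\varepsilon)\,t_kB_{i(k)}x_k^3}F\Big)^{1/2}\frac{\pi_{kj}}{q_j}.
\]
Then $\sum_kU_{kj}^2=(1-\varepsilon)f_j/F\le1$ and $n_k^2=(1-\varepsilon)t_kB_{i(k)}/(x_kF)$. So $(t,U)$ is a plan, and
\[
V^2=\sum_{k:\,t_k>0}\frac{B_{i(k)}^2t_k^2}{n_k^2}=\frac{F}{1-\varepsilon}\sum_kt_kB_{i(k)}x_k=\frac{F^2}{1-\varepsilon}.
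\]
Since $(1-\varepsilon)^{-1/2}<1.03$, the first claim follows from \eqref{eq:saddle}.

\emph{Computation.} Take nonnegative variables $T$, $v_k$ and $P_{kj}$, with $P_{kj}=0$ whenever $\pi_{kj}=0$, and put $t_k=\sum_j\pi_{kj}P_{kj}$. Minimize $\sum_k(1-t_k)L_k+\lambda T$ subject to
\[
t_k\le1\ \ (\text{with equality if }L_k=\infty),\qquad\sum_kB_{i(k)}^2v_k\le T,\qquad\sum_k\frac{P_{kj}^2}{v_k}\le T\quad\text{for all }j,
\]
where $0/0=0$. This is a second-order cone program of size $O(N^2)$.

A plan gives a feasible point of value $\Lambda+\lambda V$, namely $P_{kj}=\sigma_kU_{kj}$, $v_k=\sigma_k^2/V$ and $T=V$. Conversely, a feasible point gives the plan $U_{kj}=P_{kj}/\sqrt{v_kT}$, for which $\sigma_k^2\le v_kT$ and hence $V\le T$. It therefore suffices to solve the program to additive accuracy $0.01\,\lambda(\sum_iB_i^2)^{1/2}\le0.01\,N\rho_\lambda$.\qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:unbiased}}

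\emph{Upper bound.} With a near-optimal plan, Lemma \ref{lem:upper} gives
\[
\mathcal L_\lambda\le\frac{2\Lambda+13.4\,\lambda V}N\le13.4\cdot1.04\,\rho_\lambda\le14\,\rho_\lambda.
\]
Each $X_j$ is symmetric and $\phi$ is odd, so each unit is treated with probability $1/2$.

\emph{Lower bound.} Fix any design. For a positive probability vector $q$ and $z\in\{-1,1\}^N$, the vector $y_z=(\sqrt{q_j}\,z_j)_j$ has norm one. We apply Lemma \ref{lem:lower} twice with vectors of this form.

First let $q$ be arbitrary. For $i\in I$, let
\[
c_i^0=\min\{\Gamma_ir_i,\lambda B_ix_i(q)\},\qquad H_i(z)=c_i^0\langle p_i,z\rangle,\qquad v_i=\frac{c_i^0}{\lambda B_i}\Big(\frac{p_{ij}}{\sqrt{q_j}}\Big)_j,
\]
and let $H_i=0$ and $v_i=0$ for $i\notin I$. For $i\in I$, the function $H_i$ has the required form with $\gamma_i^0=c_i^0/r_i\le\Gamma_i$ and $\beta_i^0=-\gamma_i^0C_{ii}$. We have $H_i(z)=\lambda B_i\langle v_i,y_z\rangle$ and $\|v_i\|=c_i^0/(\lambda B_ix_i(q))\le1$, which also shows that $|H_i|\le B_i$. Taking the supremum over $q$, we find that $8R_\lambda$ is at least the second term of \eqref{eq:rho}.

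Second, let $q_i=B_i^2/\sum_jB_j^2$, $H_i(z)=\lambda B_i\sqrt{q_i}\,z_i$ and $v_i=\one_{\{i\}}$. Then $\sum_iH_i(\one)=\lambda(\sum_iB_i^2)^{1/2}$, so $8R_\lambda$ is at least the first term of \eqref{eq:rho}. Adding the two bounds gives $16R_\lambda\ge\rho_\lambda$.

\emph{The corollary.} A near-optimal plan for $\Gamma_i=\infty$ and $\lambda=1$ has $t_k=1$ for all $k$. By Lemma \ref{lem:upper}, its estimator is unbiased with standard deviation at most $14\rho^\infty$. Conversely, an unbiased procedure with worst-case standard deviation $\sigma$ has $\lambda\sigma\ge R_\lambda\ge\rho_\lambda/16$ for every $\lambda\in(0,1]$. Since $x_i(q)\le1$, we have $\rho_\lambda=\lambda\rho^\infty$ as soon as $\lambda B_i\le\Gamma_ir_i$ for all $i\in I$.\qed

\subsection{Proof of Corollary \ref{cor:regular} (regular graphs)}

The uniform $q$ gives $x_i(q)=\sqrt{d/N}$ for every $i$, which proves one inequality. For arbitrary $q$, Lemma \ref{lem:x} with $u=dp_i$ gives $x_i(q)^2\le d^2\sum_jq_jp_{ij}^2$. By symmetry $\sum_ip_{ij}^2=1/d$, so $\sum_ix_i(q)^2\le d$ and $\frac1N\sum_ix_i(q)\le\sqrt{d/N}$. The average of the minima in \eqref{eq:rho} is therefore at most $\min\{\Gamma r,B\sqrt{d/N}\}$.\qed

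\subsection{Proof of Theorem \ref{thm:cluster} (failure of cluster designs)}

On the affine graph, $C=\frac1D\sum_{l=1}^D\Pi_l$, where $\Pi_l$ is the orthogonal projection that averages over the lines of direction $l$. Each $p_i$ is uniform on $d=D(m-1)$ points, and $D\le2\sqrt m$. Corollary \ref{cor:regular} gives $\rho\le B/m+B\sqrt{D/m}\le(1+\sqrt2)Bm^{-1/4}$. By Theorem \ref{thm:main}, $R_1\le34BN^{-1/8}$.

For the lower bound we need two estimates for a set $A$ of points. Each point lies on $D$ of the chosen lines, and two distinct points lie on at most one. Hence
\begin{align}\label{eq:lines}
\sum_s|A\cap s|^2\le|A|^2+D|A|.
\end{align}
Let $\Pi_0$ be the projection onto constant vectors. Lines of different directions meet exactly once, so $\Pi_l\Pi_{l'}=\Pi_0$ for $l\ne l'$. The projections $\Pi_0,\Pi_1-\Pi_0,\dots,\Pi_D-\Pi_0$ are therefore mutually orthogonal. If $|A|>D$, then \eqref{eq:lines} and $D^2m\ge N$ give
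\begin{align}\label{eq:large}
\|C\one_A\|^2\le\frac{|A|^2}N+\frac1{D^2}\sum_{l=1}^D\|\Pi_l\one_A\|^2=\frac{|A|^2}N+\frac1{D^2m}\sum_s|A\cap s|^2\le\frac{3|A|^2}N.
\end{align}

Now fix a cluster design. Let $\mu$ be the common mean of the assignments, and let $\xi_A$ be the assignment of cluster $A$ minus $\mu$. Call $A$ \emph{large} if $|A|>D$ and \emph{small} otherwise. Define
\begin{align*}
v_i&=\Big(1,\ \ \big((C\one_A)_i\sqrt{N/|A|}\big)_{A\text{ large}},\ \ \big(D^{-1/2}\one\{i\in s\}\big)_s\Big),\\
y_{\bZ}&=\Big(\mu,\ \ \big(\xi_A\sqrt{|A|/N}\big)_{A\text{ large}},\ \ \Big(\frac1{m\sqrt D}\sum_{A\text{ small}}\xi_A|A\cap s|\Big)_s\Big).
\end{align*}
Since $\bZ=\mu\one+\sum_A\xi_A\one_A$ and $(C\one_A)_i=\frac1{Dm}\sum_{s\ni i}|A\cap s|$, we have $\langle v_i,y_{\bZ}\rangle=e_i(\bZ)$. By \eqref{eq:large},
\[
\frac1N\sum_i\|v_i\|^2=2+\sum_{A\text{ large}}\frac{\|C\one_A\|^2}{|A|}\le5.
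\]
The $\xi_A$ have variance $1-\mu^2$ and nonpositive covariances, so \eqref{eq:lines} gives
\[
\E\|y_{\bZ}\|^2\le\mu^2+(1-\mu^2)+\frac1{ND}\sum_{A\text{ small}}2D|A|\le3.
\]
By Markov's inequality, at least half of the units have $\|v_i\|^2\le10$, and the event $\{\|y_{\bZ}\|^2\le6\}$ has probability at least $1/2$.

Let $\mathcal D'$ be the design conditioned on this event. Put $H_i=Be_i/8$ for the units with $\|v_i\|^2\le10$, and $H_i=0$ for the others. For the former, $H_i(z)=B\langle v_i/\sqrt{10},\sqrt{10}\,y_z/8\rangle$, and both vectors have norm at most one on the support of $\mathcal D'$. Lemma \ref{lem:lower} with $\lambda=1$ gives $\mathcal L_1(\mathcal D',\widehat\tau)\ge B/128$. The mean squared error under $\mathcal D$ is at least half of that under $\mathcal D'$. Hence $\mathcal L_1(\mathcal D,\widehat\tau)\ge B/(128\sqrt2)\ge B/182$.\qed

\subsection{Proof of Theorem \ref{thm:fixed} (a fixed number of treated units)}

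Keep $g$, $X_j$ and $W_k$ as in Definition \ref{def:logistic}. Let $\mu=2N_T/N-1$, so that $|\mu|=1-2\kappa$. Put
\[
\bar\phi=\frac1N\sum_j\phi(X_j),\qquad m_j=\mu+\kappa\big(\phi(X_j)-\bar\phi\big).
\]
Then $m_j\in[-1,1]$, $\E[m_j]=\mu$, and $\sum_j(1+m_j)/2=N_T$.

Given $g$, round the vector $\mathbf m=(m_j)$ by the pivotal method. While two coordinates $j$ and $l$ lie in $(-1,1)$, move along $\one_{\{j\}}-\one_{\{l\}}$ until one of them reaches $\pm1$, choosing between the two directions so that the step has mean zero. Because $N_T$ is an integer, exactly one coordinate can never be left in $(-1,1)$. The process therefore ends within $N$ steps at an assignment $\bZ$ with $N_T$ treated units.

The process is a martingale, so $\E[\bZ\mid g]=\mathbf m$ and each unit is treated with probability $N_T/N$. For the same reason, $\Cov(\bZ\mid g)$ is the sum of the expected outer products of the steps. Its off-diagonal entries are thus nonpositive and its rows sum to zero. Its diagonal entries are at most one, so its operator norm is at most $2$ by Gershgorin's theorem.

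With $J_i$ as in the proof of Lemma \ref{lem:upper}, let $\tilde Y_i=\alpha_i+\sum_jJ_{ij}(\mu+\kappa\phi(X_j))$. Then
\[
\sum_kW_kY_{i(k)}=\sum_kW_k\tilde Y_{i(k)}-\kappa\bar\phi\sum_kW_k\,(b_{i(k)}+c_{i(k)})+\Big\langle\sum_kW_kJ_{i(k)},\ \bZ-\mathbf m\Big\rangle.
\]
We bound the three terms in $L^2$, using $\kappa\le1/2$.
\begin{itemize}
\item We have $|\tilde Y_i|\le B_i$, $\|\nabla\tilde Y_i\|\le B_i/4$, and $\partial_k\tilde Y_{i(k)}=\kappa\theta_kS_k$ as in \eqref{eq:derivative}. By Lemma \ref{lem:gauss}, the first term is $\kappa\sum_kt_k\theta_k$ plus an error of norm at most $\sqrt{8.5\,(1+25/16)}\,V\le4.67\,V$.
\item Since $|\bar\phi|\le1$, Lemma \ref{lem:gauss} with constant $F_k$ bounds the second term by $\kappa\sqrt{17}\,V\le2.07\,V$.
\item By \eqref{eq:rounding} and the covariance bound, the third term has norm at most $\sqrt{34}\,V\le5.84\,V$.
\end{itemize}
The RMSE of $\widehat\tau/\kappa$ is therefore at most $\frac2N(\Lambda+12.6\,V/\kappa)\le25.2\cdot1.04\,\rho/\kappa\le27\rho/\kappa$.\qed

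\subsection{Proof of Theorem \ref{thm:lipschitz} (Lipschitz departures from linearity)}

The estimator is linear in the outcomes. The part $(Y_i)$ contributes an error of at most $14\rho$, and $(f_i)$ changes the estimand by at most $2\eta$. It remains to bound the $L^2$ norm of $\frac2N\sum_kW_kf_{i(k)}(\bZ)$.

Given $g$, the functions
\[
\psi_A(\bZ)=\prod_{j\in A}\frac{Z_j-\tanh(X_j/2)}{\sech(X_j/2)},\qquad A\subseteq[N],
\]
form an orthonormal basis. Let $G[f]$ be the vector of coefficients of $f$ in this basis, viewed as a function of $X\in\R^N$. By Parseval's identity, $\|G[f]\|\le\max|f|$ and
\begin{align}\label{eq:parseval}
\E\Big[\Big(\sum_kW_kf_{i(k)}(\bZ)\Big)^2\Big]=\E\Big\|\sum_kW_kG[f_{i(k)}]\Big\|^2.
\end{align}
Fix $j$ and write $f=f^0+z_j\Delta_jf$, where $f^0$ and $\Delta_jf$ do not depend on $z_j$. For $A\not\ni j$,
\[
G[f]_A=G[f^0]_A+\tanh(X_j/2)\,G[\Delta_jf]_A,\qquad G[f]_{A\cup\{j\}}=\sech(X_j/2)\,G[\Delta_jf]_A,
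\]
and neither $G[f^0]$ nor $G[\Delta_jf]$ depends on $X_j$. The curve $x\mapsto(\tanh(x/2),\sech(x/2))$ has speed $\frac12\sech(x/2)\le\frac12$. Hence
\[
\big\|\partial G[f]/\partial X_j\big\|\le\tfrac12\max|\Delta_jf|.
\]

We have $|\Delta_if_i|\le\eta$. For $j\ne i$ we have $|\Delta_jf_i|\le\eta C_{ij}\le\eta p_{ij}$, because $r_i\le1$. By the chain rule, $F_k=G[f_{i(k)}]$ satisfies
\[
\|F_k\|\le\eta,\qquad\|\nabla F_k\|\le\eta,\qquad\|\partial_kF_k\|\le\eta\,n_k/2.
\]
The entries of $F_k$ are polynomials in $\tanh(X_j/2)$ and $\sech(X_j/2)$, so Lemma \ref{lem:gauss} applies. Each of the at most $2N$ terms $a_k\partial_kF_k$ has $L^2$ norm at most $\sqrt{8.5}\,\sigma_kn_k\eta/2\le3\eta/2$. The remainder $\mathcal E$ has $L^2$ norm at most $\sqrt{42.5}\,\eta V/B$. By \eqref{eq:parseval} and $V\le1.04\,N\rho$, the required norm is at most
\[
\frac2N\Big(3N\eta+\sqrt{42.5}\,\frac{\eta V}B\Big)\le6\eta+14\,\frac\eta B\,\rho.
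\]
Adding the three contributions proves the theorem.\qed

\end{document}
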